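\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Pr{{\rm Pr}}
\def\bW{\bm{W}}
\def\bP{\bm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Xe}{\cX_{\rm ext}}
\newcommand{\Xd}{\cX_{\rm dis}}
\newcommand{\pj}[1]{|#1\rangle\langle #1|}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\quad}

\begin{document}
\title{Commitment capacity of classical-quantum channels under general interactive protocols}
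\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi and Warsi proved that the commitment capacity of a non-redundant classical-quantum channel is $\max_P H(X|Y)$ for non-interactive and for invertible protocols. They left general interactive protocols open. We solve this problem for every channel with a finite input alphabet and a finite-dimensional output. Against active attacks the capacity is $\max_P H(X|\Lambda)$, where $\Lambda$ is the classical part of the output and $P$ ranges over distributions on the non-redundant inputs. Interaction therefore increases the capacity. For example, any two distinct non-orthogonal pure states give one full bit per use, and one message from the receiver is enough. Against passive attacks the capacity is the logarithm of the number of distinct output states. Both capacities have a strong converse. The main tool is a measurement on many channel outputs that the sender can verify from its statistics and that asymptotically destroys all information except the classical part.
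\end{abstract}

\section{Introduction}
A commitment scheme lets Alice fix a message now and disclose it to Bob later, as with a sealed bid. It has two phases.
\begin{enumerate}
\item In the commit phase, Alice chooses a message and communicates with Bob.
\item In the reveal phase, she announces the message with supporting evidence, and Bob accepts or rejects.
\end{enumerate}
An honest announcement should be accepted, and each party needs a guarantee against the other.
\begin{enumerate}[label=\roman*]
\item {\bf Concealing}: The commit phase tells Bob nothing about the message.
\item {\bf Binding}: Once the commit phase is over, Alice can get only one message accepted.
\end{enumerate}

The task goes back to Blum \cite{Blum}. Noiseless communication, even quantum, cannot realize it against unbounded parties \cite{Mayers,LC}, but a noisy channel can \cite{Crepeau}. Winter, Nascimento and Imai \cite{WNI} found the optimal rate $\max_P H(X|Y)_P$ for non-redundant classical channels, with or without interaction, and discussed an extension to classical-quantum (cq-) channels. Hayashi and Warsi \cite{HW}, building on \cite{H21}, developed the theory for a cq-channel $\bW$. They defined the capacities $C_a(\bW)$ and $C_p(\bW)$ against active and passive attacks, together with their restrictions to non-interactive protocols and to protocols in which Bob's operations are invertible. For non-redundant channels they proved
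\begin{align}
C_{a,non}(\bW)=C_{p,non}(\bW)=C_{a,inv}(\bW)=C_{p,inv}(\bW)=\max_P H(X|Y)_P ,\label{old}
\end{align}
and they posed the calculation of $C_a(\bW)$ and $C_p(\bW)$ as an open problem. Later papers treat other channel models \cite{WHT,Chou}. In particular, Chou \cite{Chou} shows that interaction does not help for the quantum erasure channel. To our knowledge, \eqref{old} has remained the best result for cq-channels.

We determine both capacities, with no assumption of non-redundancy. Decompose the output space into subspaces on which the output states act irreducibly, and let $\Lambda$ be the label of the subspace in which the output is found. Our main result is
\begin{align}
C_a(\bW)=\max_{P\in\bP(\Xe)}H(X|\Lambda)_P,\qquad C_p(\bW)=\log|\Xd| .\label{main}
\end{align}
Here $\Xd$ indexes the distinct output states, and $\Xe$ indexes the extreme points of their convex hull. Thus \eqref{old} does not extend to general protocols. For two distinct pure states with overlap $c>0$, the value \eqref{old} tends to $0$ as $c\to0$, whereas $C_a(\bW)=1$ for every such pair.

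The converse part is short, because Bob can record $\Lambda$ without being noticed. The direct part shows that Alice can take everything else away from him. She asks him to perform a measurement that destroys his remaining information, and she compares the reported outcomes with her inputs. The difficulty is that the output states usually span a small subspace of all operators. The statistics then need not determine Bob's measurement, and the measurements that they obviously determine, such as optimal hypothesis tests, are informative ones. Theorem \ref{erase} constructs a measurement that is determined by its statistics and reveals almost nothing beyond $\Lambda$.

Several ideas in the proof have precedents. The variable $\Lambda$ is, up to irrelevant noise, the classical part of the Koashi--Imoto decomposition \cite{KI}. Using a measurement outcome as evidence of erasure is the idea of certified deletion \cite{BI}, where the sender has BB84 states available. Dunjko and Kashefi \cite{DK} obtained the states needed for blind computation from two non-orthogonal pure states. Lemma \ref{qubit} has a similar purpose, but it is exact and applies to mixed states. The address register in Lemma \ref{address} is inspired by quantum private queries \cite{GLM}. The Jordan algebra in Lemma \ref{block} is closely related to the sufficient Jordan algebras of van Luijk and Wilming \cite{LW} and Yamagata \cite{Yamagata}. The fact that a random basis yields little information goes back to \cite{JRW}. Turning conditional entropy into a commitment by hashing is standard \cite{Crepeau,IMNW}.

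Section \ref{prep} fixes the notation and introduces rigid measurements. Section \ref{form} defines the protocols and states the main theorem, and Section \ref{ex} evaluates it in examples. Section \ref{conv} proves the converse part. Section \ref{direct} derives the direct part from Theorem \ref{erase}, which is proved in Section \ref{construction} with the help of the appendices. Section \ref{concl} concludes.

\section{Preparation}\label{prep}
\subsection{Notations and the classical part of the output}
A cq-channel is a family $\bW=\{W_x\}_{x\in\cX}$ of density operators on $\cH_Y$. Throughout, $\cX$ is finite and $d:=\dim\cH_Y<\infty$. We may assume that the supports of the $W_x$ span $\cH_Y$, so that $\bar W:=|\cX|^{-1}\sum_xW_x>0$. For a word $x=(x_1,\ldots,x_\ell)$ we put $W_x:=W_{x_1}\otimes\cdots\otimes W_{x_\ell}$.

The set of distributions on $\cX$ is $\bP(\cX)$. A subscript $P$ on an entropy indicates the input distribution, and $\log$ has base $2$. The positive spectral projection of a Hermitian operator $H$ is $\{H>0\}$. We write $Q^\perp:=I-Q$ for a projection $Q$, and $\sX,\sZ$ are the Pauli matrices.

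Let $\Xd\subset\cX$ contain one symbol for each distinct output state. Let $\Xe\subset\Xd$ consist of the symbols whose states are extreme points of the convex hull of $\{W_x\}$. The non-redundancy condition (NR) of \cite{WNI,HW} says that $\Xe=\cX$.

Choose an orthogonal decomposition $\cH_Y=\bigoplus_\lambda\cH_\lambda$ into minimal nonzero subspaces invariant under all $W_x$. Let $\Pi_\lambda$ be the projection onto $\cH_\lambda$. Then
\begin{align}
W_x=\bigoplus_\lambda q(\lambda|x)\rho_{\lambda,x},\qquad q(\lambda|x):=\Tr\Pi_\lambda W_x ,\label{dec}
\end{align}
where $\rho_{\lambda,x}$ is a state on $\cH_\lambda$, defined when $q(\lambda|x)>0$. We call the outcome $\Lambda$ of the measurement $\{\Pi_\lambda\}$ the \emph{classical part} of the output. Multiplicities of irreducible representations are unique, so the classical channel $q$ does not depend on the decomposition, up to relabeling. Restricting the inputs to $\Xe$ does not change the invariant subspaces. The notation \eqref{dec} extends to words by tensor products.

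\subsection{Rigid measurements}
A \emph{model} is a real linear space $\cS$ of Hermitian operators that contains a positive definite operator. The model of the channel is $\cS_{\bW}:=\mathrm{span}_{\mathbb R}\{W_x\}$. Tensor products of models are taken over $\mathbb R$. For a nonzero projection $E$, the compression $E\cS E$ is a model on the range of $E$. We abbreviate projection-valued measure to PVM, and positive operator-valued measure to POVM.

\begin{define}
A PVM $\{E_v\}$ is \emph{rigid} for $\cS$ if it is the only POVM $\{M_v\}$ with $\Tr M_vH=\Tr E_vH$ for all $v$ and all $H\in\cS$. It is \emph{exhaustive} if $\dim E_v\cS E_v\le1$ for all $v$.
\end{define}

For $\cS=\cS_{\bW}^{\otimes\ell}$, rigidity says that the transition probabilities $\Tr E_vW_x$ identify the measurement. Exhaustiveness says that the state left after a given outcome does not depend on $x$. A rigid PVM stays rigid when the model is enlarged. The following rules are proved in Appendix \ref{A1}.

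\begin{lem}\label{rules}
Let $\cS$ be a model.
\begin{enumerate}[label=(\alph*)]
\item Let $A,H\in\cS$ with $A\ge0$, let $N$ be the projection onto $\ker A$, and let $F:=\{NHN>0\}$. Then $\{F,F^\perp\}$ is rigid. With $A=0$, this applies to $F=\{H>0\}$.
\item If $\{E_u\}$ is rigid for $\cS$ and each $\{E_{uv}\}_v$ is rigid for $E_u\cS E_u$, then $\{E_{uv}\}_{u,v}$ is rigid for $\cS$.
\item A PVM is rigid if each of its elements is the support of a positive semidefinite element of $\cS$.
\item If $\{E_u\}$ and $\{F_v\}$ are rigid and commute, then $\{E_uF_v\}$ is rigid.
\item If $\{E_v\}$ is rigid for $\cS$ and $\omega>0$, then $\{E_v\otimes I\}$ is rigid for $\cS\otimes\omega$.
\item Every rigid PVM has a rigid and exhaustive refinement.
\end{enumerate}
\end{lem}

\section{Problem formulation}\label{form}
\subsection{General protocol description}
We use the model of \cite{HW}. Alice holds a message $m\in\cM$ and private randomness $Z$. All classical variables are discrete.

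\emph{Commit phase.} There are $n$ rounds. In round $i$, Alice sends a noiseless classical message $U_i$ and feeds $X_i$ to the channel. Both are functions of $(m,Z,V^{i-1})$. Bob applies a quantum instrument, chosen according to the transcript, to the output $Y_i$ and his memory $Y'_{i-1}$. He keeps the quantum output $Y'_i$ and returns the classical outcome $V_i$.

\emph{Reveal phase.} Alice announces $(m,z)$. Bob performs a test $\{T_{mz},I-T_{mz}\}$ on $U^nV^nY'_n$, where $T_{mz}$ means acceptance.

The rate is $\frac1n\log|\cM|$. A protocol is \emph{$(\eps,\delta)$-secure against passive attack} if the following conditions hold.
\begin{enumerate}
\item \emph{Correctness.} When both parties are honest, each $m$ is accepted with probability at least $1-\delta$.
\item \emph{Concealing.} When both parties are honest, the states $\rho_m$ of $U^nV^nY'_n$ satisfy $\frac12\|\rho_m-\rho_{m'}\|_1\le\eps$ for all $m,m'$.
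\item \emph{Binding.} After an honest commitment to $m$, every reveal strategy makes honest Bob accept a message other than $m$ with probability at most $\delta$.
\end{enumerate}
It is \emph{$(\eps,\delta)$-secure against active attack} if two further requirements hold. Condition 2 must hold for every strategy of Bob. Condition 3 must hold for every commit strategy of Alice after which some reveal strategy gets $m$ accepted with probability at least $1-\delta$.

In condition 3, the false message may depend on everything Alice has seen. This is how the condition is used in \cite[proof of Proposition 1]{HW}.

\subsection{Asymptotic analysis}
A rate $R$ is achievable if there are $(\eps_n,\delta_n)$-secure protocols with $n$ rounds whose rates tend to $R$, with $\eps_n,\delta_n\to0$. The suprema of the achievable rates against active and passive attack are $C_a(\bW)$ and $C_p(\bW)$. Put
\begin{align}
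C^*(\bW):=\max_{P\in\bP(\Xe)}H(X|\Lambda)_P .
\end{align}

\begin{thm}\label{mainthm}
Every cq-channel satisfies
\begin{align}
C_a(\bW)=C^*(\bW),\qquad C_p(\bW)=\log|\Xd| .
\end{align}
The capacity $C_a(\bW)$ is achieved by protocols in which Bob sends only one message. For either type of attack, $(\eps_n,\delta_n)$-secure protocols whose rates tend to a value above the capacity satisfy $\liminf_n(\eps_n+2\delta_n)\ge1$.
\end{thm}

The upper bounds and the last assertion follow from Theorem \ref{con}. Section \ref{direct} proves the lower bounds
\begin{align}
C_a(\bW)&\ge C^*(\bW),\label{D1}\\
C_p(\bW)&\ge\log|\Xd| .\label{D2}
\end{align}

The threshold $\eps+2\delta=1$ is optimal. Suppose that with probability $\eps$ Alice sends $m$ in the clear, and Bob later accepts only that message. Otherwise she sends nothing, and he decides by a fair coin. This protocol has arbitrary rate and is $(\eps,\frac{1-\eps}2)$-secure against both types of attack.

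\section{Examples}\label{ex}
If the $W_x$ commute, then $\Lambda$ is equivalent to $Y$, and $C_a(\bW)$ is the classical capacity of \cite{WNI}. If they have no common invariant subspace other than $0$ and $\cH_Y$, then $\Lambda$ is constant and $C_a(\bW)=\log|\Xe|$. This covers every qubit channel with two non-commuting outputs.

In general, $H(X|\Lambda)_P-H(X|Y)_P=I(X;Y|\Lambda)_P$. By \eqref{dec}, this vanishes only if the states $W_x$ with $P(x)>0$ commute. Hence, under (NR), $C_a(\bW)$ is strictly larger than \eqref{old} whenever a maximizer in \eqref{old} uses two non-commuting states.

\begin{example}
Let the $W_x=\pj{\phi_x}$ be distinct pure states. Join $x$ and $x'$ by an edge when $\langle\phi_x|\phi_{x'}\rangle\ne0$. An invariant subspace either contains $\phi_x$ or is orthogonal to it. Hence the $\cH_\lambda$ are the spans of the connected components, and $C_a(\bW)$ is the logarithm of the size of the largest component.

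For instance, take the symmetric channel $|\phi_g\rangle=\sum_ja_je^{2\pi ijg/d}|j\rangle$, $g\in\mathbb Z_d$, with all $a_j\ne0$. The value \eqref{old} is $\log d+\sum_j|a_j|^2\log|a_j|^2$ \cite{HW}. In contrast, $C_a(\bW)=\log d$ as soon as $\langle\phi_0|\phi_1\rangle\ne0$.
\end{example}

\begin{example}
Let $W_x=(1-t)\pj{\phi_x}\oplus t\pj{x}$ for $x\in\{0,1\}$, where $0<t<1$ and $c:=|\langle\phi_0|\phi_1\rangle|\in(0,1)$. With $h_2$ the binary entropy,
\begin{align*}
C_{a,non}(\bW)=(1-t)\big(1-h_2(\tfrac{1+c}2)\big)\;<\;C_a(\bW)=1-t\;<\;C_p(\bW)=1 .
\end{align*}
\end{example}

\section{Converse part}\label{conv}
\subsection{Proof of the upper bounds}
\begin{thm}\label{con}
Consider a protocol with $n$ rounds and rate $R$. If it is $(\eps,\delta)$-secure against passive attack, then
\begin{align}
\eps+2\delta\ge1-2^{n(\log|\Xd|-R)} .\label{con1}
\end{align}
If it is $(\eps,\delta)$-secure against active attack, then for every $\eta>0$,
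\begin{align}
\eps+2\delta\ge1-2^{n(C^*(\bW)+2\eta-R)}-c_\eta/n ,\label{con2}
\end{align}
where $c_\eta$ depends only on $\bW$ and $\eta$.
\end{thm}

\begin{IEEEproof}
\step1 We show that the inputs and the transcript determine the message. This step is a streamlined form of \cite[Proposition 1]{HW}.

Given $(x^n,u^n,v^n)$, the normalized final state $\beta$ of honest Bob does not depend on $(m,z)$. It depends on $x^n$ only through the states $W_{x_i}$. Put $F(m'):=\sup_z\Tr\beta T_{m'z}$, and let $h(x^n,u^n,v^n)$ be a maximizer of $F$, with a fixed rule for ties.

Suppose that Alice commits to $m$. Correctness gives $\E F(m)\ge1-\delta$. Alice knows $F$ and can choose her false opening accordingly, so binding gives $\E\max_{m'\ne m}F(m')\le\delta$. When $h\ne m$ we have $1\le1-F(m)+\max_{m'\ne m}F(m')$. Therefore
\begin{align}
\Pr\{h(X^n,U^n,V^n)\ne m\}\le2\delta .\label{hdec}
\end{align}

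\step2 We bound the rate by a list size. Suppose that Bob computes a list of at most $L$ messages, and that for each $m$ it contains the committed message $m$ with probability at least $1-\theta$. Fix $m_0$. By concealing, the list contains $m$ with probability at least $1-\theta-\eps$ even when Alice commits to $m_0$. Summing over $m$ gives
\begin{align}
1-\theta-\eps\le L\,2^{-nR}.\label{list}
\end{align}
Honest Bob can compute the list $\{h(x^n,U^n,V^n):x^n\in\Xd^n\}$. This proves \eqref{con1}.

\step3 For active attack, we reduce to inputs in $\Xe$. Write $W_x=\sum_{x'\in\Xe}t(x'|x)W_{x'}$ with distributions $t(\cdot|x)$. Let Alice run her honest program, but feed the channel a sample of $t(\cdot|X_i)$ in place of $X_i$. Whatever Bob does, this leaves the joint state of $Z$ and his systems unchanged. Correctness and concealing are therefore preserved, and active binding applies to this strategy. Hence Step 1 holds with the new inputs, which we again call $X_i$.

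\step4 We shorten the list by using $\Lambda$. We have
\begin{align*}
H(X|\Lambda)_P=\inf_r\sum_{x,\lambda}P(x)q(\lambda|x)\log\frac1{r(x|\lambda)},
\end{align*}
where $r$ ranges over strictly positive conditional distributions on $\Xe$. The sum is linear in $P$ and convex in $r$. By the minimax theorem, some $r$ satisfies $\sum_\lambda q(\lambda|x)\log\frac1{r(x|\lambda)}\le C^*(\bW)+\eta$ for all $x\in\Xe$.

Let Bob measure $\{\Pi_\lambda\}$ on each output as it arrives, record the result $\Lambda_i$, and otherwise act honestly. Since $\sum_\lambda\Pi_\lambda W_x\Pi_\lambda=W_x$, the law of $(X^n,U^n,V^n)$ is unchanged and \eqref{hdec} still holds. Given $X_i$ and the past, $\Lambda_i$ has law $q(\cdot|X_i)$. The variables $\log r(X_i|\Lambda_i)$, centered at these conditional means, are bounded martingale differences. By Chebyshev's inequality, with probability at least $1-c_\eta/n$ the word $X^n$ lies in
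\begin{align*}
\Big\{x^n\in\Xe^n:\ \prod_ir(x_i|\Lambda_i)\ge2^{-n(C^*(\bW)+2\eta)}\Big\}.
\end{align*}
This set has at most $2^{n(C^*(\bW)+2\eta)}$ elements. Bob lists its image under $h(\cdot,U^n,V^n)$, and \eqref{list} gives \eqref{con2}.
\end{IEEEproof}

\subsection{Relation to the earlier converse}
The converse of \cite{HW} undoes Bob's instruments in order to compare his final state with the channel outputs. This requires inverse maps that also restore the correlation with $X^n$, and we understand invertibility in \eqref{old} in that sense. The instruments used in the next section have no such inverses.

The passive definition examines only what honest Bob retains, and our proof of \eqref{D2} lets him discard outputs. The remark in \cite{HW} that $C_p=C_{p,inv}$ for commuting outputs presumes that he keeps a copy of them. One may instead require concealing against a passive Bob who also records $\Lambda^n$. Under (NR) the capacity is then $C^*(\bW)$, because Step 3 is unnecessary and Step 4 uses no other deviation.

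\section{Direct part}\label{direct}
\subsection{Protocol}
The protocol rests on the following theorem.

\begin{thm}\label{erase}
Let $P\in\bP(\cX)$ have full support, and let $\eta>0$. There are an integer $\ell$ and a PVM $\{E_v\}$ on $\cH_Y^{\otimes\ell}$ that is rigid and exhaustive for $\cS_{\bW}^{\otimes\ell}$, such that its outcome $V$ under the input distribution $P^\ell$ satisfies
\begin{align}
H(X^\ell|V)\ge\ell\big(H(X|\Lambda)_P-\eta\big).
\end{align}
\end{thm}

To prove \eqref{D1}, we may assume that $\cX=\Xe$. Indeed, honest Alice will use only $\Xe$, and a cheating Alice can simulate any other symbol by a random element of $\Xe$. Fix $P$, $\ell$ and $\{E_v\}$ as in Theorem \ref{erase}. Write $a\in\cX^\ell$ for a block of inputs, and put
\begin{align*}
p(a,v):=P^\ell(a)\Tr E_vW_a,\qquad H_0:=H(A|V)_p .
\end{align*}
Since $H(X|\Lambda)_P$ is continuous in $P$, it suffices to achieve every rate $0<R<H_0/\ell$.

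Put $N:=\lfloor(n-1)/\ell\rfloor$, $n':=N\ell$ and $\gamma:=n^{-1/2}$. Messages are strings of $\lfloor nR\rfloor$ bits. We fix two more objects.
\begin{itemize}
\item A coloring $s$ of $\cX^{n'}$ in which distinct words of one color have Hamming distance greater than $2n^{7/8}$. The greedy algorithm uses no more colors than there are words in a ball of that radius, which is $2^{o(n)}$.
\item Hermitian operators $\Xi_x$ with $\Tr W_x\Xi_x=0$ and $\Tr W_{x'}\Xi_x\ge1$ for $x'\ne x$, as in \cite{HW}. They exist because $W_x$ can be separated from the convex hull of the other states. Put $\zeta:=\max_x\|\Xi_x\|$ and $\nu_n:=4|\cX|^2\zeta^2n^{-1/4}$.
\end{itemize}

\emph{Commit phase.}
\begin{enumerate}
\item Alice sends a word $X^{n'}=(A_1,\ldots,A_N)$ with law $P^{n'}$ through the channel.
\item Bob selects each position $i$ independently with probability $\gamma$. At a selected position he stores $Y_i$ and substitutes a new system in the state $W_{\tilde X_i}$, with $\tilde X_i$ uniform on $\cX$. He then measures $\{E_v\}$ on each of the $N$ blocks. He sends the outcomes, denoted by $V^N=(V_1,\ldots,V_N)$ in this section, as one message.
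\item Alice computes the joint type $\hat p$ of $(A^N,V^N)$ and the number
\begin{align}
f(A^N,V^N):=\max\big\{0,\,1-N^{1/4}\|\hat p-p\|_1\big\}.
\end{align}
With probability $1-f^2$ she announces that she aborts. Otherwise she draws a universal$_2$ hash function $g$ with $\lfloor nR\rfloor$ output bits, and sends $s(X^{n'})$, $g$ and $m\oplus g(X^{n'})$.
\end{enumerate}
The third item takes place in round $n'+1$. From that round on, Alice feeds the channel a fixed symbol, which Bob ignores.

\emph{Reveal phase.} Alice's announcement specifies a message and a word $x'$. Bob rejects if she aborted, or if these disagree with the color or the masked message. Otherwise he measures $\Xi_{x'_i}$ on each stored system. He rejects if the sum $\Sigma$ of the results exceeds $n^{3/8}/(2|\cX|)$. If all checks succeed, he accepts with probability $1-2\nu_n$.

\subsection{Correctness and binding}\label{bind}
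Let $x$ be the word that Alice actually sends. She chooses it before Bob speaks. Put $\tilde X_i:=x_i$ at the unselected positions. Bob's message is the result of measuring $W_{\tilde X^{n'}}$, so it depends on his selection only through $\tilde X^{n'}$.

Condition on $\tilde X^{n'}$ and on Alice's entire view, including $x'$. The positions are still selected independently. The conditional probability $\gamma_i$ of selecting $i$ is $1$ if $\tilde X_i\ne x_i$. Otherwise it is
\begin{align*}
\gamma_i=\frac{\gamma/|\cX|}{1-\gamma+\gamma/|\cX|}\ge\frac{\gamma}{|\cX|}.
\end{align*}
The stored systems are in the states $W_{x_i}$. So $\Sigma$ has conditional mean $\sum_i\gamma_i\Tr W_{x_i}\Xi_{x'_i}$ and conditional variance at most $\zeta^2\sum_i\gamma_i$. The mean is $0$ if $x'=x$. It is at least $n^{3/8}/|\cX|$ if $x'$ differs from $x$ in more than $n^{7/8}$ positions. Also $\E\sum_i\gamma_i=\gamma n'\le n^{1/2}$. By Chebyshev's inequality, each of the following events has probability at most $\nu_n$:
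\begin{itemize}
\item $x'=x$ and the test on $\Sigma$ fails;
\item $x'$ is at distance greater than $n^{7/8}$ from $x$ and the test on $\Sigma$ succeeds.
\end{itemize}

When both parties are honest, the pairs $(A_j,V_j)$ are i.i.d., with a law within $2\ell\gamma$ of $p$ in the $1$-norm. Hence $\E\|\hat p-p\|_1=O(n^{-1/2})$, and Alice aborts with probability $O(n^{-1/4})$. The correctness error $\delta_n$ therefore tends to $0$.

Now let Alice be arbitrary. At most one word of the announced color lies within distance $n^{7/8}$ of $x$. Let $m^*$ be the message obtained by unmasking with that word, and choose $m^*$ arbitrarily if there is no such word. The commit phase determines $m^*$. Under any reveal strategy, a message other than $m^*$ passes all checks with probability at most $\nu_n$. So for any $m$ and any two reveal strategies,
\begin{align*}
&\Pr\{\text{the first gets $m$ accepted}\}+\Pr\{\text{the second gets another message accepted}\}\\
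&\quad\le(1-2\nu_n)\big(\Pr\{m^*=m\}+\nu_n+\Pr\{m^*\ne m\}+\nu_n\big)\le1 .
\end{align*}
This gives active binding with parameter $\delta_n$.

\subsection{Concealing}
We use two known results.

\begin{proposition}[Substate theorem \cite{JRS}, in the form of \cite{JN}]\label{substate}
Let $\rho,\sigma$ be states with finite relative entropy $D(\rho\|\sigma)$, and let $0<\xi<1$. There is a state $\rho'$ with $\frac12\|\rho-\rho'\|_1\le\sqrt\xi$ and $\rho'\le(1-\xi)^{-1}2^{(D(\rho\|\sigma)+1)/\xi}\sigma$.
\end{proposition}

\begin{proposition}[Privacy amplification \cite{Renner}]\label{hash}
Let $\rho_{AB}$ be classical on $A$, with $\rho_{AB}\le2^{-h}I_A\otimes\sigma_B$ for a state $\sigma_B$. Let $g$ be a universal$_2$ hash function with $t$ output bits. Then $\|\rho_{g(A)gB}-2^{-t}I\otimes\rho_{gB}\|_1\le2^{(t-h)/2}$.
\end{proposition}

Alice's channel inputs do not depend on Bob's messages, and she treats a malformed message as a fixed value of $V^N$. Bob's strategy before her last message is therefore one instrument on $B:=Y^{n'}$. We may take its Kraus operators to be $\sqrt{M_{v^N}}$ for a POVM $\{M_{v^N}\}$, since any other instrument is obtained from such a one by later processing. Let $\pi_N$ be the probability that Alice does not abort. Let $\rho$ be the state of $A^NV^NB$ conditioned on this event.

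\begin{lem}\label{entropy}
Along any sequence of strategies with $N\to\infty$ and $\inf\pi_N>0$,
\begin{align}
H(A^N|V^NB)_\rho\ge NH_0-o(N).
\end{align}
\end{lem}

\begin{IEEEproof}
\step1 We purify the protocol. Let $|W_a\rangle_{A'Y^\ell}$ purify $W_a$, and put $\hat A:=AA'$. Define
\begin{align*}
|\psi\rangle:=\sum_a\sqrt{P^\ell(a)}\,|a\rangle_A|W_a\rangle_{A'Y^\ell},\qquad
|\Psi\rangle:=\sum_{v^N}|v^N\rangle_{V^N}|v^N\rangle_{V'}\otimes\sqrt{M_{v^N}}\,|\psi\rangle^{\otimes N}.
\end{align*}
Regard $f$ as a diagonal operator on $A^NV^N$, and put $|\Phi\rangle:=\pi_N^{-1/2}f|\Psi\rangle$. Measuring $A^N$ in $\Phi$ and discarding $A'^NV'$ gives $\rho$. Let $\tau^{(N)}$ be the average over $j$ of the marginals of $\Phi$ on $\hat A_jV_j$. It is classical on $V$.

\step2 We identify the limit of $\tau^{(N)}$. Let $\tau=\sum_v\tau_v\otimes\pj v$ be a limit point. Since $f$ vanishes unless $\|\hat p-p\|_1<N^{-1/4}$, the law of $(A,V)$ under $\tau$ is $p$.

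Let $O$ be a Hermitian operator on $\hat A$ with $\langle\psi|O|\psi\rangle=0$, and put $\bar O:=\frac1N\sum_jO_j$. The marginal of $\Psi$ on $\hat A^N$ is $\psi_{\hat A}^{\otimes N}$, so $\|\bar O|\Psi\rangle\|\le N^{-1/2}\|O\|$. Changing one block $a_j$ changes $f$ by at most $2N^{-3/4}$. Thus $f$ is within that distance of an operator commuting with $O_j$, and $\|[\bar O,f]\|\le4N^{-3/4}\|O\|$. It follows that
\begin{align*}
|\langle\Phi|\bar O|\Phi\rangle|\le\pi_N^{-1}\big(N^{-1/2}+4N^{-3/4}\big)\|O\|\to0 .
\end{align*}
Hence $\sum_v\tau_v=\psi_{\hat A}$.

Every decomposition of $\psi_{\hat A}$ arises from a measurement on a purifying system. So $\tau_v=\Tr_{Y^\ell}M'_v\pj\psi$ for a POVM $\{M'_v\}$ on $Y^\ell$. It satisfies $P^\ell(a)\Tr M'_vW_a=p(a,v)$ for all $a,v$. As $P$ has full support, rigidity gives $M'_v=E_v$.

\step3 We evaluate the entropy. For a state $\tau'$ of $\hat AV$ that is classical on $V$, purify each $\tau'_v$ by a system $B'$, measure $A$, and put $G(\tau'):=H(A|VB')$. The function $G$ is continuous, as one sees from the canonical purification. By data processing, every other extension of $\tau'$ that is classical on $V$ has conditional entropy at least $G(\tau')$.

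Let $J$ be uniform on $\{1,\ldots,N\}$. The chain rule gives
\begin{align*}
\tfrac1NH(A^N|V^NB)_\rho=H(A_J|J,A^{J-1},V^N,B)\ge G(\tau^{(N)}).
\end{align*}
For the limit point $\tau$, the vector $E_v|\psi\rangle$ purifies $\tau_v$. Given $(a,v)$, the purifying system is then in a state proportional to $E_vW_aE_v$. By exhaustiveness this state does not depend on $a$. Hence $G(\tau)=H_0$, and $G(\tau^{(N)})\to H_0$.
\end{IEEEproof}

Suppose that the concealing parameter does not tend to $0$. Then along a subsequence some strategies distinguish two messages with trace distance bounded below. After an abort, Bob's state does not depend on the message, so $\pi_N$ is bounded below as well.

Let $\mathcal A(v^N)$ be the set of $a^N$ with $f(a^N,v^N)>0$. Counting conditional types and using the continuity of entropy gives $\log|\mathcal A(v^N)|=NH_0+o(N)$, uniformly over the nonempty sets. Let $\sigma$ have the same marginal on $V^NB$ as $\rho$, with $A^N$ uniform on $\mathcal A(V^N)$ and conditionally independent of $B$. Lemma \ref{entropy} gives
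\begin{align*}
D(\rho\|\sigma)=\E\log|\mathcal A(V^N)|-H(A^N|V^NB)_\rho=o(N).
\end{align*}

Fix $\xi\in(0,1)$. Proposition \ref{substate} gives a state $\rho'$ within trace distance $\sqrt\xi$ of $\rho$ with
\begin{align*}
\rho'\le2^{-NH_0+o(N)}I_{A^N}\otimes\rho_{V^NB}.
\end{align*}
Dephasing $A^NV^N$ preserves both properties, so we may assume that these registers are classical. Giving Bob the color costs a factor $2^{o(n)}$ in this bound. Since $R<H_0/\ell$, Proposition \ref{hash} applies to $\rho'$ with a vanishing error.

Under $\rho$, the key $g(X^{n'})$ is therefore within trace distance $2\sqrt\xi+o(1)$ of a uniform key independent of $V^N$, $B$, $g$ and the color. Bob's states for any two messages are then within $4\sqrt\xi+o(1)$. As $\xi$ is arbitrary, this is a contradiction. This proves \eqref{D1}.

\subsection{Passive attack}
To prove \eqref{D2}, use the same protocol with $\ell=1$ and uniform inputs on $\Xd$, and make the following changes. Bob stores the selected outputs, discards all others, and sends nothing. Alice never aborts. Let $w$ be the average of $\Tr W_x^2$ over $\Xd$. In the reveal phase, Bob uses $\Xi_x:=(\Tr W_x^2+w)I-2W_x$, so that
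\begin{align*}
\Tr W_x\Xi_{x'}=\Tr(W_x-W_{x'})^2+(w-\Tr W_x^2).
\end{align*}
Let $\Delta>0$ be the minimum of $\Tr(W_x-W_{x'})^2$ over distinct $x,x'\in\Xd$. Bob's threshold is $\Delta n^{3/8}/2$, and he omits the final random rejection.

After an honest commit phase, Alice knows nothing about the selection. Given her view, $\Sigma$ has variance $O(n^{1/2})$ and mean
\begin{align*}
\gamma\sum_i\Tr(W_{X_i}-W_{x'_i})^2+\gamma\sum_i(w-\Tr W_{X_i}^2).
\end{align*}
The second term does not depend on $x'$, and it has expectation $0$ and variance $O(1)$. The first term is $0$ for the honest opening. An opening to another message needs another word of the same color, and then the first term exceeds $2\Delta n^{3/8}$. Chebyshev's inequality gives correctness and binding.

With probability tending to one, Bob selects at most $n^{3/4}$ positions. Given these positions and their symbols, the other symbols are uniform and independent of his memory. The color costs $o(n)$ bits. Proposition \ref{hash} therefore gives concealing for every $R<\log|\Xd|$, which proves \eqref{D2}.

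\subsection{Outline of the proof of Theorem \ref{erase}}
We first convert a few channel outputs into qubits whose model contains all real symmetric matrices. Such a qubit allows Alice, in effect, to apply a secret projection to a block of Bob's systems. This enlarges the model of the block. After finitely many enlargements the model is so large that a random measurement is rigid, and that measurement reveals little beyond $\Lambda$.

Enlarging each block separately would consume too many qubits. However, rigidity depends only on the linear span of the possible states. It is therefore enough to enlarge one secretly addressed block out of $k$. This takes $O(\log k)$ qubits and makes the measurement rigid on all $k$ blocks.

\section{Proof of Theorem \ref{erase}}\label{construction}
\step0 We state three lemmas, which are proved in Appendices \ref{A2}--\ref{A4}. Put $\cQ:=\mathrm{span}_{\mathbb R}\{I,\sX,\sZ\}$. A \emph{test projection} of a model $\cS$ is a projection $\{H>0\}$ with $H\in\cS$ invertible.

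\begin{lem}\label{qubit}
Let $\cS$ be a non-commutative model. Some PVM that is rigid for $\cS^{\otimes6}$ has an element $E\ne0$ with the following property. The range of $E$ can be unitarily identified with $\mathbb C^2\otimes\cK$ so that $E\cS^{\otimes6}E\supset\cQ\otimes\omega$ for some $\omega>0$ on $\cK$.
\end{lem}

\begin{lem}\label{block}
Let $b\ge1$ and $\kappa_b:=4\ln\big(2(|\cX|d)^b\big)$, where $|\cX|,d\ge2$. There are models
\begin{align}
\cS_0=\cS_{\bW}^{\otimes b},\qquad\cS_t=\cS_{t-1}+Q_t\cS_{t-1}Q_t\quad(1\le t\le T),\label{chain}
\end{align}
where $Q_t$ is a test projection of $\cS_{t-1}$, a PVM $\{F_y\}$ that is rigid for $\cS_T$, and states $\sigma_\lambda$ on $\cH_Y^{\otimes b}$, such that
\begin{align}
\sum_yF_y\,\rho_{\lambda,x}\,F_y\le\kappa_b\,\sigma_\lambda\label{dom}
\end{align}
for all words $x,\lambda$ of length $b$ with $q(\lambda|x)>0$.
\end{lem}

For the third lemma, consider $k$ blocks of $b$ outputs, where $k$ is a power of two. For an operator $H$ on one block, let $H^{[i]}$ be the tensor product of $H$ on block $i$ with $\bar W^{\otimes b}$ on every other block. We use the same notation for models. Let $Q_{t,i}$ be $Q_t$ acting on block $i$, and define the channel
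\begin{align}
\mathcal D_t(B):=\frac1k\sum_{i=1}^k\big(Q_{t,i}BQ_{t,i}+Q_{t,i}^\perp BQ_{t,i}^\perp\big).
\end{align}

\begin{lem}\label{address}
Let $\cT$ be a model on $\cH_Y^{\otimes bk}$ that contains $\cS_{t-1}^{[i]}$ for every $i$. Put $\cT':=\cT\otimes\cQ^{\otimes(\log k+1)}$. There are linear maps $L_u$ from the space of $\cT'$ onto $\cH_Y^{\otimes bk}$ such that $\{L_u^\dagger L_u\}$ is a rigid PVM for $\cT'$ and, for every $u$,
\begin{align}
L_u\cT'L_u^\dagger&\supset\cS_t^{[i]}\quad\text{for all }i,\label{ad1}\\
L_u(B\otimes I)L_u^\dagger&=\mathcal D_t(B)\quad\text{for all }B.\label{ad2}
\end{align}
\end{lem}

If the $W_x$ commute, each $\cH_\lambda$ is one-dimensional. Then $I(X;V|\Lambda)=0$ for every measurement, and Lemma \ref{rules}(f) proves the theorem with $\ell=1$. From now on, $\cS_{\bW}$ is non-commutative.

\step1 We construct the measurement. Fix $b$ and the objects of Lemma \ref{block}. Put $\ell:=bk+6\lceil\sqrt k\rceil$. Divide the outputs into $k$ blocks of length $b$ and $\lceil\sqrt k\rceil$ auxiliary groups of length six.

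First measure each auxiliary group with the PVM of Lemma \ref{qubit}. We say that the preparation succeeds if at least $T(\log k+1)$ groups give the outcome $E$. The groups do so independently, each with the same positive probability, because $P$ has full support. The failure probability $\theta_k$ therefore tends to $0$ as $k\to\infty$.

After a success, the compressed model contains $\cS_0^{\otimes k}\otimes\cQ^{\otimes T(\log k+1)}\otimes\omega'$. Here $\omega'>0$ acts on all remaining auxiliary factors. Apply Lemma \ref{address} for $t=1,\ldots,T$, each time with new qubits. The compressed model then contains $\cS_T^{[i]}\otimes\omega'$ for every $i$. Next, measure $\{F_y\}$ on every block.

By Lemma \ref{rules}(b), (d) and (e), the whole procedure is a rigid PVM for $\cS_{\bW}^{\otimes\ell}$. Let $\{E_v\}$ be a rigid and exhaustive refinement of it, including the failure outcomes.

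\step2 We bound the outcome probabilities. Write a successful outcome as $v=(u,w)$, where $u$ collects the results obtained before measuring $\{F_y\}$. Then $E_v=L_u^\dagger E_{w|u}L_u$. Here $L_u$ now denotes the composite map from $\cH_Y^{\otimes\ell}$ onto $\cH_Y^{\otimes bk}\otimes\cK_u$, and $\{E_{w|u}\}_w$ refines $\{F_{y_1}\otimes\cdots\otimes F_{y_k}\otimes I\}$. The projections $L_u^\dagger L_u$ are mutually orthogonal and have ranks $d^{bk}\dim\cK_u$. Hence
\begin{align}
\sum_u\dim\cK_u\le d^{6\lceil\sqrt k\rceil}.\label{count}
\end{align}

Consider the joint law $p(x,\lambda,v):=P^\ell(x)q(\lambda|x)\Tr E_v\rho_{\lambda,x}$ for words $x,\lambda$ of length $\ell$. By \eqref{dec}, its marginal on $(x,v)$ is the law in the theorem. Write $\rho_{\lambda,x}=\rho_1\otimes\cdots\otimes\rho_k\otimes\rho_{\rm aux}$, and let $\lambda(i)$ be the part of $\lambda$ in block $i$. Using $\rho_{\rm aux}\le I$ and \eqref{ad2}, we get
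\begin{align*}
L_u\rho_{\lambda,x}L_u^\dagger\le\mathcal D_T\circ\cdots\circ\mathcal D_1(\rho_1\otimes\cdots\otimes\rho_k)\otimes I_{\cK_u}
\le\E_S\Big[\bigotimes_{i\notin S}\rho_i\otimes I\Big].
\end{align*}
In the last expression, $S$ is the set of blocks hit by $T$ independent uniform choices. The identity acts on those blocks and on $\cK_u$.

Each $E_{w|u}$ lies below an element of the product PVM. Inside a trace against $E_{w|u}$, we may therefore replace $\rho_i$ by $\sum_yF_y\rho_iF_y$. Then \eqref{dom} gives
\begin{align}
p(v|x,\lambda)\le\mu(v|\lambda):=\kappa_b^k\,\E_S\Tr E_{w|u}\Big[\bigotimes_{i\notin S}\sigma_{\lambda(i)}\otimes I\Big].\label{mu}
\end{align}
Put $\mu(v|\lambda):=0$ for failure outcomes. From $|S|\le T$ and \eqref{count},
\begin{align}
\sum_v\mu(v|\lambda)\le\Omega:=\kappa_b^k\,d^{bT+6\lceil\sqrt k\rceil}.
\end{align}

\step3 We bound the information. The function $r(v|\lambda):=\frac12\mu(v|\lambda)/\Omega+\frac12p(v|\lambda)$ is a subnormalized distribution in $v$. Hence
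\begin{align*}
I(X^\ell;V|\Lambda^\ell)\le\E\log\frac{p(V|X^\ell,\Lambda^\ell)}{r(V|\Lambda^\ell)} .
\end{align*}
For a successful outcome, \eqref{mu} bounds the ratio by $2\Omega$. For a failure outcome, the ratio is at most $2/p(x|\lambda)\le2c^{-\ell}$, where $c$ is the least positive single-letter value of $P(x)q(\lambda|x)$. Thus
\begin{align*}
I(X^\ell;V|\Lambda^\ell)\le1+\log\Omega+\theta_k\,\ell\log(1/c).
\end{align*}
For fixed $b$, the right side divided by $\ell$ tends to $(\log\kappa_b)/b$ as $k\to\infty$. Since $\kappa_b=O(b)$, we can choose $b$ and then $k$ so that $I(X^\ell;V|\Lambda^\ell)\le\ell\eta$. Finally,
\begin{align*}
H(X^\ell|V)\ge H(X^\ell|V\Lambda^\ell)=\ell H(X|\Lambda)_P-I(X^\ell;V|\Lambda^\ell).
\end{align*}
This completes the proof of Theorem \ref{erase}.\hfill\IEEEQED

\section{Conclusion}\label{concl}
We have determined the active and passive commitment capacities of all finite-dimensional cq-channels under general interactive protocols, together with strong converses. Against active attack, the capacity depends only on the classical part of the output and on the set of non-redundant inputs. One message from Bob attains it, and \eqref{old} shows that this message is necessary in general.

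The result is asymptotic. Our measurement acts jointly on long blocks, and Lemma \ref{entropy} relies on compactness, so we obtain no explicit rate of convergence for the concealing parameter. Efficient protocols, error exponents and infinite-dimensional outputs are natural subjects for further work.

\appendices
\section{Proof of Lemma \ref{rules}}\label{A1}
In each case, $M$ denotes a POVM with the same statistics as the PVM in question.

(a) Let $M$ be the element corresponding to $F$. From $\Tr MA=\Tr FA=0$ we get $M=NMN$. Hence $\Tr M(NHN)=\Tr FH$, which is the sum of the positive eigenvalues of $NHN$. Since $0\le M\le I$, this forces $MF=F$, and so $M\ge F$. For a positive definite $B\in\cS$ we have $\Tr(M-F)B=0$. Therefore $M=F$.

(b) Rigidity of $\{E_u\}$ gives $\sum_vM_{uv}=E_u$. So $\{M_{uv}\}_v$ is a POVM on the range of $E_u$ with the required statistics, and it equals $\{E_{uv}\}_v$.

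For the next three parts, it suffices to show that each element of $M$ is supported on the corresponding projection. Equality then follows because both families sum to $I$.

(c) Let $A_v\ge0$ in $\cS$ have support $E_v$. Then $\Tr M_vA_{v'}=0$ for $v'\ne v$, so $M_v$ is supported on $E_v$.

(d) The marginals of $M$ are $\{E_u\}$ and $\{F_v\}$. Thus $M_{uv}\le E_u$ and $M_{uv}\le F_v$, so $M_{uv}$ is supported on $E_uF_v$.

(e) Normalize $\Tr\omega=1$. The operators $\Tr_2[(I\otimes\sqrt\omega)M_v(I\otimes\sqrt\omega)]$ form a POVM with the statistics of $\{E_v\}$, so they equal $E_v$. Since $\omega>0$, the operator $M_v$ is supported on $E_v\otimes I$.

(f) A model of dimension at least two contains a nonzero singular positive semidefinite operator. To see this, take $B>0$ and $H$ not proportional to $B$, and form $H-tB$ with $t$ the least eigenvalue of $B^{-1/2}HB^{-1/2}$. So if $\dim E_v\cS E_v\ge2$, we can split $E_v$ by (a) and (b). The process ends because the ranks decrease.\hfill\IEEEQED

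\section{Proof of Lemma \ref{qubit}}\label{A2}
We say that $E\cS E$ is \emph{reachable} from $\cS$ if $E\ne0$ belongs to a PVM that is rigid for $\cS$. By Lemma \ref{rules}(b), (d) and (e), reachability is transitive and is preserved by tensor powers. By (a), the compressions to the support and to the kernel of a positive semidefinite element are reachable whenever these spaces are nonzero.

\step1 We find a support that does not commute with the model. Replace $\cS$ by a reachable non-commutative model on a space of least dimension. Take a nonzero singular $A\ge0$ in it, with support $Q$. By minimality, $Q\cS Q$ and $Q^\perp\cS Q^\perp$ are commutative. Hence $Q\cS Q^\perp\ne0$. Positive definite elements span $\cS$, so some $B>0$ in $\cS$ has $QBQ^\perp\ne0$.

\step2 We use two copies to obtain a model $\cT$ with the following property.
\begin{itemize}
\item[$(*)$] There are $A_0,A_1\ge0$ in $\cT$ whose supports satisfy $N_0+N_1=I$ and $N_0\cT N_1\ne0$.
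\end{itemize}
Apply Lemma \ref{rules}(a) to the pair $A\otimes A$ and $A\otimes B+B\otimes A$. The compression of the second operator to the kernel of the first is $A\otimes Q^\perp BQ^\perp+Q^\perp BQ^\perp\otimes A$. Its support is $N_0+N_1$, where $N_0:=Q\otimes Q^\perp$ and $N_1:=Q^\perp\otimes Q$.

Let $\cT$ be the compression of $\cS^{\otimes2}$ to this support. The compressions of $A\otimes B$ and $B\otimes A$ have supports $N_0$ and $N_1$. Moreover, $N_0(B\otimes B)N_1=QBQ^\perp\otimes Q^\perp BQ\ne0$. So $(*)$ holds.

\step3 We obtain a purely off-diagonal element. Replace $\cT$ by a reachable model with property $(*)$ on a space of least dimension.

Suppose that $\dim N_0\cT N_0\ge2$. By subtracting a suitable multiple of $A_0$, we find $H\in\cT$ such that $N_0HN_0$ is invertible and indefinite on the range of $N_0$. The projections $F_\pm:=\{\pm N_0HN_0>0\}$ are nonzero and sum to $N_0$. By Lemma \ref{rules}(a) with $A=A_1$, the compressions to both $F_\pm^\perp=F_\mp+N_1$ are reachable. At least one of them has property $(*)$, which contradicts minimality.

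Hence $N_0\cT N_0=\mathbb RA_0$, and likewise $N_1\cT N_1=\mathbb RA_1$. Subtracting multiples of $A_0$ and $A_1$ from an element with a nonzero off-diagonal block gives $\Gamma\in\cT$ with $\Gamma\ne0$ and $N_0\Gamma N_0=N_1\Gamma N_1=0$.

Take the singular value decomposition of $N_0\Gamma N_1$, followed by a Hadamard change of basis. This identifies the support of $\Gamma$ with $\mathbb C^2\otimes\cK_0$ so that the compressions of $A_0$, $A_1$ and $\Gamma$ are
\begin{align*}
(I+\sX)\otimes\omega_0,\qquad(I-\sX)\otimes\omega_1,\qquad\sZ\otimes\omega_2,
\end{align*}
with $\omega_0,\omega_1,\omega_2>0$. It remains to make these three operators on $\cK_0$ proportional.

\step4 We pass to three copies of $\cT$. Put $D:=A_0+A_1>0$. The projections $\{\Gamma\otimes\Gamma\otimes D>0\}$ and $\{D\otimes\Gamma\otimes\Gamma>0\}$ commute. Their product is $\{\Gamma>0\}^{\otimes3}+\{\Gamma<0\}^{\otimes3}$. By Lemma \ref{rules}(a) and (d), the compression to its range $\mathrm{span}\{|000\rangle,|111\rangle\}\otimes\cK_0^{\otimes3}$ is reachable.

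Identify this span with $\mathbb C^2$. A tensor product of three $2\times2$ matrices then compresses to their entrywise product. So the new model contains
\begin{align}
&I\otimes\omega_c\otimes\omega_2\otimes\omega_2\qquad(c=0,1),\label{e1}\\
&(I+\sX)\otimes\omega_0^{\otimes3},\qquad(I-\sX)\otimes\omega_1^{\otimes3},\qquad\sZ\otimes\omega_2^{\otimes3},\label{e2}
\end{align}
and the operators obtained from \eqref{e1} by cyclically permuting the last three factors.

Choose $s>0$ such that $\omega_0-s\omega_1\ge0$ has a nonzero kernel $\cK_1$. The sum of the three cyclic permutations of $I\otimes(\omega_0-s\omega_1)\otimes\omega_2\otimes\omega_2$ is a positive semidefinite element of the model. Its kernel is $\mathbb C^2\otimes\cK_1^{\otimes3}$. Compress to this kernel, keeping the same names for the compressed operators. Now $\omega_0=s\omega_1$, so by \eqref{e2} the model contains $I\otimes\omega_0^{\otimes3}$ and $\sX\otimes\omega_0^{\otimes3}$.

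Next, choose $t>0$ such that $\omega_0-t\omega_2\ge0$ on $\cK_1$ has a nonzero kernel $\cK_2$. The operator
\begin{align*}
\omega_0\otimes\omega_0-t^2\omega_2\otimes\omega_2=(\omega_0-t\omega_2)\otimes\omega_0+t\omega_2\otimes(\omega_0-t\omega_2)
\end{align*}
is positive semidefinite with kernel $\cK_2\otimes\cK_2$. The model contains $I\otimes\omega_0\otimes(\omega_0\otimes\omega_0-t^2\omega_2\otimes\omega_2)$ and its cyclic permutations. Their sum has kernel $\mathbb C^2\otimes\cK_2^{\otimes3}$. After compressing to this kernel we have $\omega_0=t\omega_2$, and the model contains $\cQ\otimes\omega_0^{\otimes3}$. We have used six copies of $\cS$ in total.\hfill\IEEEQED

\section{Proof of Lemma \ref{block}}\label{A3}
\step1 We construct the chain \eqref{chain}. Extend it as long as some test projection strictly enlarges the model. The process stops by finite dimension. Let $\mathcal P$ be the set of test projections of the last model $\cS_T$. This set is closed under complements, and $Q\cS_TQ\subset\cS_T$ for every $Q\in\mathcal P$. By induction, all elements of $\cS_T$ commute with the projections $\Pi_\lambda$ for words $\lambda$ of length $b$.

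\step2 We show that $\cS_T=\omega\cJ$ for a Jordan algebra $\cJ$ and an operator $\omega>0$ commuting with $\cJ$; compare \cite{LW,Yamagata}. For $Q\in\mathcal P$,
\begin{align*}
(Q-Q^\perp)H(Q-Q^\perp)=2QHQ+2Q^\perp HQ^\perp-H .
\end{align*}
So $\cS_T$ is invariant under conjugation by the compact group generated by the reflections $Q-Q^\perp$. Let $\omega$ be the Haar average of $\bar W^{\otimes b}$ over this group. Then $\omega\in\cS_T$ is positive definite and commutes with every element of $\mathcal P$. Put $\cJ:=\mathrm{span}_{\mathbb R}\mathcal P$. Since $\omega Q=Q\omega Q$, we have $\omega\cJ\subset\cS_T$.

Conversely, let $H\in\cS_T$ and $G:=\omega^{-1/2}H\omega^{-1/2}$. If $t$ is not an eigenvalue of $G$, then $Q:=\{H-t\omega>0\}$ belongs to $\mathcal P$. It commutes with $\omega$ and with $H-t\omega$, so $Q=\{G-tI>0\}$. Hence all spectral projections of $G$ lie in $\cJ$. It follows that $G,G^2\in\cJ$ and $H=\omega G$.

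Thus $\cS_T=\omega\cJ$, and $\cJ$ contains $I$ and is closed under squaring. So $\cJ$ is a Euclidean Jordan algebra. By Lemma \ref{rules}(c), every PVM with elements in $\cJ$ is rigid for $\cS_T$. Write $W_x=\omega G_x$ with $0\le G_x\in\cJ$.

\step3 We choose the PVM. We use the following standard facts \cite{JNW}, \cite[Chapters III--V]{FK}.
\begin{itemize}
\item $\cJ$ is a direct sum of simple ideals $\cJ_j$. Their units $Z_j$ are orthogonal projections that commute with $\cJ$. Each $Z_j$ is the sum of a \emph{frame} of $r_j$ orthogonal primitive idempotents, where $r_j$ is the rank of $\cJ_j$.
\item For a primitive idempotent $F$ and $G\in\cJ$, we have $FGF=\beta_F(G)F$ with $\beta_F(G)\in\mathbb R$. The mean $\bar\beta_j(G)$ of $\beta_F(G)$ over a frame of $\cJ_j$ does not depend on the frame.
\item If $F,F'$ belong to a frame of $\cJ_j$, then $F'=SFS$ for some $S\in\cJ_j$ with $S^2=Z_j$.
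\item If $r_j\ge4$, then $\cJ_j$ is isomorphic to the Hermitian $r_j\times r_j$ matrices over the reals, the complex numbers or the quaternions. Frames then come from orthonormal bases, and $\beta_F(G)=e^*Ge$ for $F=ee^*$, with $G$ replaced by its component in $\cJ_j$.
\end{itemize}
We claim that frames can be chosen so that
\begin{align}
\beta_F(G_x)\le\kappa_b\,\bar\beta_j(G_x)\label{flat}
\end{align}
for every $j$, every $F$ in the $j$th frame, and every $x\in\cX^b$. If $r_j\le3$, any frame works, because $\beta_F(G_x)\ge0$ and $\kappa_b\ge3$.

If $r_j\ge4$, take a Haar-random basis. Each basis vector $e$ is uniform on a real unit sphere in some $\mathbb R^D$. The variable $\beta:=e^*G_xe$ is a positive semidefinite quadratic form in $e$, with mean $\bar\beta:=\bar\beta_j(G_x)$. If $\bar\beta=0$, there is nothing to prove. Otherwise $\beta/\bar\beta$ is a convex combination of the variables $De_i^2$ in suitable coordinates. For a standard Gaussian vector $z=\|z\|e$, we have $De_i^2=\E[z_i^2|e]$. Jensen's inequality gives
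\begin{align*}
\E\exp\big(\beta/(4\bar\beta)\big)\le\E\exp(z_1^2/4)=\sqrt2 .
\end{align*}
So \eqref{flat} fails for a given pair $(F,x)$ with probability at most $\sqrt2\exp(-\kappa_b/4)<(|\cX|d)^{-b}$. There are at most $(|\cX|d)^b$ pairs, which proves the claim. Let $\{F_y\}$ be the union of the chosen frames.

\step4 We prove \eqref{dom}. Fix $\lambda$, and consider the words $x$ with $q(\lambda|x)>0$. They form a product set.

We first show that $\pi(j|\lambda):=\Tr Z_j\rho_{\lambda,x}$ does not depend on $x$. The projection $Z_j$ commutes with $\Pi_\lambda$ and with every $W_x$, hence with every $\rho_{\lambda,x}$. For fixed $x_2,\ldots,x_b$, the operator
\begin{align*}
\Tr_{2,\ldots,b}\big[Z_j(\Pi_{\lambda_1}\otimes\rho_{\lambda_2,x_2}\otimes\cdots\otimes\rho_{\lambda_b,x_b})\big]
\end{align*}
on $\cH_{\lambda_1}$ therefore commutes with every $\rho_{\lambda_1,x_1}$. By Schur's lemma it is a scalar. So $\Tr Z_j\rho_{\lambda,x}$ does not depend on $x_1$, and the same argument applies at each position.

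The operator $\omega\Pi_\lambda$ commutes with $\cJ$. By the third fact in Step 3, $\Tr F\omega\Pi_\lambda$ has the same value for all $F$ in the $j$th frame. Since $F\Pi_\lambda W_xF=\beta_F(G_x)F\omega\Pi_\lambda$, taking traces and summing over that frame gives
\begin{align*}
q(\lambda|x)\,\pi(j|\lambda)=\bar\beta_j(G_x)\Tr Z_j\omega\Pi_\lambda .
\end{align*}
Combining this with \eqref{flat}, we obtain
\begin{align*}
\sum_yF_y\Pi_\lambda W_xF_y\le\kappa_b\sum_j\bar\beta_j(G_x)Z_j\omega\Pi_\lambda
=\kappa_b\,q(\lambda|x)\sum_{j:Z_j\Pi_\lambda\ne0}\pi(j|\lambda)\frac{Z_j\omega\Pi_\lambda}{\Tr Z_j\omega\Pi_\lambda}.
\end{align*}
The last sum is a state $\sigma_\lambda$ that does not depend on $x$. Dividing by $q(\lambda|x)$ gives \eqref{dom}.\hfill\IEEEQED

\section{Proof of Lemma \ref{address}}\label{A4}
Write $Q_t=\{H>0\}$ with $H\in\cS_{t-1}$ invertible. Use $\log k$ qubits as an address register, with computational basis $\{|i\rangle\}$ and $\sX$-basis $\{|\tilde j\rangle\}$. The projections onto all these vectors belong to $\cQ^{\otimes\log k}$. Hence $\cT'$ contains the invertible operator
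\begin{align*}
\sum_iH^{[i]}\otimes\pj i\otimes\sZ .
\end{align*}
By Lemma \ref{rules}(a), the measurement of its sign is rigid. The positive and negative spectral subspaces are the ranges of the isometries
\begin{align*}
K_s:=\sum_i\Big(Q_{t,i}\otimes\pj i\otimes|s\rangle+Q_{t,i}^\perp\otimes\pj i\otimes|s\oplus1\rangle\Big),\qquad s=0,1 .
\end{align*}
Let $|+\rangle:=(|0\rangle+|1\rangle)/\sqrt2$. For operators $B$ on the blocks and $O$ on the address register,
\begin{align}
K_s^\dagger(B\otimes O\otimes\pj+)K_s&=\tfrac12B\otimes O,\label{k1}\\
K_s^\dagger(B\otimes\pj i\otimes\pj s)K_s&=Q_{t,i}BQ_{t,i}\otimes\pj i .\label{k2}
\end{align}
By \eqref{k1}, the model $K_s^\dagger\cT'K_s$ contains $\bar W^{\otimes bk}\otimes\pj{\tilde j}$ for every $j$. So measuring the address register in the $\sX$-basis is rigid by Lemma \ref{rules}(c). Put $u:=(s,j)$ and $L_u:=(I\otimes\langle\tilde j|)K_s^\dagger$. By Lemma \ref{rules}(b), the PVM $\{L_u^\dagger L_u\}$ is rigid.

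Since $|\langle\tilde j|i\rangle|^2=1/k$, equations \eqref{k1} and \eqref{k2} show that $L_u\cT'L_u^\dagger$ contains $\cT$ and every $Q_{t,i}\cT Q_{t,i}$. This gives \eqref{ad1}. Finally,
\begin{align*}
L_u=\sum_i\langle\tilde j|i\rangle\Big(Q_{t,i}\otimes\langle i,s|+Q_{t,i}^\perp\otimes\langle i,s\oplus1|\Big).
\end{align*}
The vectors $|i,0\rangle,|i,1\rangle$ are orthonormal, which gives \eqref{ad2}.\hfill\IEEEQED

\end{document}
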